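\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Ergodicity and symmetry breaking with common noise]{Ergodicity and symmetry breaking for stochastic Fokker-Planck equations with additive common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conditional law of a particle driven by a confining force $G$, a strictly decreasing interaction force $F$ centred at the conditional mean, an idiosyncratic noise and an additive common noise. Delarue, Maillet and Tanr\'e proved that this measure-valued process is exponentially ergodic if the interaction dominates the Lipschitz constant of $G$ and the idiosyncratic noise is small. We show that the second restriction is never needed. The first one can be dropped in dimension one and, in presence of idiosyncratic noise, for an open and dense set of forces $G$ in any dimension. In general, however, it is necessary up to an absolute factor: in every dimension $d\geq4$ and for all positive intensities of the two noises, we construct smooth forces for which there are several invariant measures.
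\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020)}: 37A25, 35Q84, 60H15, 60J25

\noindent\textbf{Keywords}: McKean-Vlasov equations with common noise, invariant measures, synchronization, symmetry breaking

\tableofcontents

\section{Introduction}
The object of this paper is the set of invariant measures of the Stochastic Partial Differential Equation
\begin{equation}\label{SPDE}
\dd_t m_t=\nabla\cdot\Big(\frac{\sigma^2+\sigma_0^2}{2}\nabla m_t-m_t\big(G+F(\cdot-\mu_1(m_t))\big)\Big)\dd t-\sigma_0\nabla m_t\cdot\dd B^0_t .
\end{equation}
Here $m_t$ is a random probability measure on $\R^d$, $\mu_1(m_t)$ is its mean, and the \textit{common noise} $B^0$ is a $d$-dimensional Brownian motion. The force $G$ is confining at large distances, and the force $F$ is strictly decreasing, with constant $\alpha_F>0$. Both may be nonlinear. The solution is the conditional law, given $B^0$, of
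\begin{equation}\label{SDE}
\dd X_t=G(X_t)\dd t+F\big(X_t-\E[X_t|B^0]\big)\dd t+\sigma\dd B_t+\sigma_0\dd B^0_t ,
\end{equation}
where the \textit{idiosyncratic noise} $B$ is a Brownian motion independent of $B^0$.

\subsection{Deterministic Fokker-Planck equations}
For $\sigma_0=0$, Equation \eqref{SPDE} can have several stationary solutions. The classical example combines a double-well potential, a linear force $F$ and a small $\sigma$, see \cite{Daw,HT}. The population then gathers in one well and is held there by its own mean. A common noise moves the whole population at once, so one may hope that it removes this multiplicity.

\subsection{Common noise}
Maillet \cite{Mai} confirmed this for $\sigma=0$ and a strong interaction. The work closest to ours is by Delarue, Maillet and Tanr\'e \cite{DMT}. Their main theorem gives uniqueness of the invariant measure and exponential convergence for every $\sigma_0>0$, provided that
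\begin{equation}\label{DMTcond}
\alpha_F>L_G\qquad\text{and}\qquad\sigma\leq\bar\sigma(F,G,\sigma_0,d),
\end{equation}
where $L_G$ is the Lipschitz constant of $G$. In the opposite regime of a weak interaction, Bao and Wang \cite{BW} obtained exponential contraction in dimension one; see also \cite{CLY} for related ergodicity results. The intermediate regime is left open in \cite{DMT}. On the torus, Gess, Gvalani and Martini \cite{GGM} restore uniqueness by other means, using a strong divergence-free transport noise.

\subsection{Our contribution}
The natural question is whether \eqref{SPDE} is uniquely ergodic as soon as $\sigma,\sigma_0>0$, with neither of the conditions \eqref{DMTcond}. Theorem~\ref{th:main} gives three positive answers. The condition on $\sigma$ can always be removed. In dimension one both conditions can be removed, and solutions driven by the same common noise synchronize. In any dimension both can be removed for an open and dense set of forces $G$.

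Nevertheless, the answer in general is negative. This is Theorem~\ref{th:counter}, the central result of the paper: for $d\geq4$ and arbitrary $\sigma,\sigma_0>0$, uniqueness can fail even though $\alpha_F/L_G$ is bounded below by an absolute constant. The example of non-uniqueness in \cite{DMT} has a diffusion coefficient depending on the variance, and so lies outside the class \eqref{SPDE}. Ours satisfies the standing assumptions of that paper, and its only interaction is an attraction to the conditional mean.

\subsection{Further connections with the literature}
The positive results use the weak Harris theorem of \cite{HMS}, generalized couplings as in \cite{BKS}, and the concave distances of \cite{Ebe}. In dimension one we use the stochastic order, which is exploited in \cite{QYZ} for $\sigma_0=0$; the use of noise to swap two ordered solutions comes from \cite{BS}. The generic result follows the strategy of \cite{HM,KNS}, based on approximate controllability of the linearized equation, with a roughness argument in the spirit of \cite{FS}. Our counterexample rests on a repelling invariant set, as in \cite{Ben,CZH}. Here infinitely many directions are transverse to this set, and the difficulty is to find a cone of such directions that is preserved by \emph{every} path of the common noise.

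\subsection{Organisation of the paper}
Section~\ref{sec:main} contains the statements. Parts (i) and (ii) of Theorem~\ref{th:main} are proven in Section~\ref{sec:pos}, and part (iii) in Section~\ref{sec:gen} and the Appendix. Theorem~\ref{th:counter} is proven in Section~\ref{sec:counter}, which uses only Lemma~\ref{le:mom} from the preceding proofs.

\subsection{Notation}
We write $\cP_p=\cP_p(\R^d)$ for the Wasserstein space of order $p$ and $\dd_p$ for its distance. The mean, second moment and variance of $m$ are $\mu_1(m)$, $\mu_2(m)$ and $v(m)$. The common noise is defined on $(\Omega_0,\mathbb F^0,\p_0)$. The idiosyncratic noise and the initial positions are defined on $(\Omega_1,\mathbb F^1,\p_1)$, with $\mathcal F^1_0$ atomless. Expectations on these spaces and on their product are $\E_0$, $\E_1$ and $\E$. We denote by $\|\cdot\|_p$ the norm of $L^p(\p_1)$, and we let $\Pi Z:=Z-\E_1Z$. The law of $\sigma_0B^0$ is $\mathbf W$. Lastly, $\|G\|_{C^1}:=\sup|G|+\sup|DG|$.

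\section{Main results: recovery and failure of uniqueness}\label{sec:main}

\subsection{Assumptions and pathwise formulation}
The following assumptions are in force throughout.

\begin{assumption}\label{A1}
$G$ is $L_G$-Lipschitz, $DG$ is Lipschitz, and there are $\lambda,K_G>0$ such that
\[
(x-y)\cdot(G(x)-G(y))\leq |x-y|\,\Gamma(|x-y|),\qquad \Gamma(r):=\min(L_Gr,\,K_G-\lambda r).
\]
\end{assumption}

\begin{assumption}\label{A2}
$F(0)=0$, $F$ and $DF$ are $C_F$-Lipschitz, and $(x-y)\cdot(F(x)-F(y))\leq-\alpha_F|x-y|^2$ for some $\alpha_F>0$.
\end{assumption}

These are equivalent to the assumptions of \cite{DMT}. Indeed, the confinement condition there gives $(x-y)\cdot(G(x)-G(y))\leq-\lambda|x-y|^2$ for one value of $|x-y|$, and it suffices to cut a segment into pieces of that length. We let
\[
\ell_G:=\sup_{x\neq y}\frac{(x-y)\cdot(G(x)-G(y))}{|x-y|^2}\leq L_G,\qquad L:=L_G+2C_F .
\]

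For a continuous path $\omega$ with $\omega_0=0$ and for $X_0$ of law $m\in\cP_1$, the equation
\begin{equation}\label{path}
\dd X_t=\big(G(X_t)+F(\Pi X_t)\big)\dd t+\sigma\dd B_t+\dd\omega_t
\end{equation}
has a unique solution on $\Omega_1$. We call $S_t(m,\omega)$ the law of $X_t$. Then $m_t=S_t(m,\sigma_0B^0)$ is the solution of \eqref{SPDE}, see \cite[Section 2]{DMT}, and its semigroup is $\mathscr P_t\phi(m):=\E_0\phi(m_t)$. Gr\"onwall's lemma gives
\begin{equation}\label{lip}
\dd_p\big(S_t(m,\omega),S_t(\tilde m,\tilde\omega)\big)\leq e^{Lt}\Big(\dd_p(m,\tilde m)+\sup_{s\leq t}|\omega_s-\tilde\omega_s|\Big).
\end{equation}
In terms of $a_t:=\E_1X_t$ and $A_t:=\Pi X_t$, Equation \eqref{path} reads
\begin{align}
\dd A_t&=\Pi\big[G(A_t+a_t)+F(A_t)\big]\dd t+\sigma\dd B_t,\label{eqA}\\
\dd a_t&=\E_1\big[G(A_t+a_t)+F(A_t)\big]\dd t+\dd\omega_t.\label{eqa}
\end{align}

\subsection{Restoration of uniqueness and its limits}

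\begin{definition}
Equation \eqref{SPDE} is \emph{exponentially ergodic} if it has exactly one invariant probability measure $\bar P$ on $\cP_1$, this measure belongs to $\cP_2(\cP_2)$, and there are $C,c>0$ such that
\begin{equation}\label{erg}
\Big|\mathscr P_t\phi(m)-\int\phi\,\dd\bar P\Big|\leq C\big(1+\mu_2(m)^{1/2}\big)e^{-ct}
\end{equation}
for all $t\geq0$, all $m\in\cP_2$ and all $1$-Lipschitz functions $\phi$ on $(\cP_1,\dd_1)$.
\end{definition}

\begin{theorem}\label{th:main}
Let $\sigma_0>0$.
\begin{itemize}
\item[(i)] If $\alpha_F>\ell_G$, then \eqref{SPDE} is exponentially ergodic for every $\sigma\geq0$.
\item[(ii)] If $d=1$, then \eqref{SPDE} is exponentially ergodic for every $\sigma\geq0$. Moreover, solutions driven by the same common noise satisfy
\begin{equation}\label{sync}
\E_0\big[\dd_1(m_t,\tilde m_t)\big]\leq C(1+C_Ft)e^{-ct}\,\dd_1(m,\tilde m),\qquad m,\tilde m\in\cP_1,
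\end{equation}
where $C,c>0$ depend only on $G$ and $\sigma_0$.
\item[(iii)] Fix $d$, $F$ and $\sigma>0$. Among the forces $G$ satisfying Assumption~\ref{A1}, those for which \eqref{SPDE} is exponentially ergodic contain a set that is open and dense for $\|\cdot\|_{C^1}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:counter}
There is an absolute constant $\eps_*>0$ with the following property. For every $d\geq4$, $\sigma>0$ and $\sigma_0>0$, there are smooth forces $G$ and $F$ satisfying Assumptions~\ref{A1} and~\ref{A2}, with $\alpha_F\geq\eps_*L_G$, for which \eqref{SPDE} has at least two invariant measures in $\cP_2(\cP_2)$.
\end{theorem}

\subsection{Discussions and examples}
\subsubsection*{Comparison with \cite{DMT}}
Part (i) contains the main theorem of \cite{DMT}. Besides removing the bound on $\sigma$, it replaces $L_G$ by $\ell_G$ and removes a factor $\exp(Cv(m)^{1/2})$ from the estimate. By Theorem~\ref{th:counter}, the condition $\alpha_F>L_G$ cannot be relaxed to $\alpha_F\geq\eps_*L_G$ when $d\ge4$, whatever the positive intensities of the noises.

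\subsubsection*{Multi-well potentials}
Let $G=-\nabla V$, where
\begin{equation}\label{wells}
V(x)=\tfrac12|x|^2+\sum_{j=1}^n\theta_je^{-|x-z_j|^2},
\end{equation}
with $n\ge1$, distinct points $z_j$ and non-zero $\theta_j$. The proof of (iii) shows that this force, and every admissible force close enough to it, gives exponential ergodicity. The force $F$ and the intensities $\sigma,\sigma_0>0$ are arbitrary.

\subsubsection*{What is left open}
We do not know whether uniqueness can fail with $\sigma,\sigma_0>0$ when $d\in\{2,3\}$, or when both forces are gradients. We do not determine the best $\eps_*$, and the rates in (i) and (iii) are not explicit.

\section{Proof of Theorem~\ref{th:main}, parts (i) and (ii)}\label{sec:pos}

A constant is called \emph{structural} if it depends only on $d,\sigma,\sigma_0,\lambda$ and on upper bounds for $L$, $K_G$ and $|G(0)|$. Such constants are uniform on $\|\cdot\|_{C^1}$-balls of forces $G$.

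\subsection{First preliminary estimate: moments}

\begin{lemma}\label{le:mom}
There are structural constants $\bar v$, $C$ and $C_q$, $q\geq1$, such that, for $m\in\cP_2$,
\begin{gather}
v(m_t)\leq e^{-\lambda t}v(m)+(1-e^{-\lambda t})(\bar v-1),\label{var}\\
\E_0\big[\mu_2(m_t)^{q/2}\big]^{1/q}\leq Ce^{-\lambda t/2}\mu_2(m)^{1/2}+C_q.\label{mom}
\end{gather}
The time averages of the laws of $m_t$ are tight on $\cP_1$. Their limit points are invariant and belong to $\cP_2(\cP_2)$. Every invariant measure is carried by the forward invariant set $\cE:=\{v\leq\bar v\}$.
\end{lemma}

\begin{proof}
Fix $\omega$ and let $Z$ be the difference of two independent copies of the solution of \eqref{path}. Since $F$ is decreasing, the drift of $|Z|^2$ is at most
\[
2K_G|Z|-2\lambda|Z|^2+2d\sigma^2\leq 2\lambda(\bar v-1)-\lambda|Z|^2
\]
for a suitable $\bar v$. This gives \eqref{var}. If only $m\in\cP_1$, the same computation, conditionally on $Z_0$, shows that $v_n(m):=\frac12\iint(|x-x'|^2\wedge n)\,m(\dd x)m(\dd x')$ satisfies $\limsup_tv_n(m_t)\leq\bar v-1$. An invariant measure is therefore carried by $\bigcap_n\{v_n\leq\bar v\}=\cE$.

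The drift in \eqref{eqa} differs from $G(a_t)$ by at most $Lv(m_t)^{1/2}$. If $\dd\zeta_t=-\zeta_t\dd t+\sigma_0\dd B^0_t$ and $\zeta_0=0$, then
\[
\frac{\dd}{\dd t}|a_t-\zeta_t|\leq-\lambda|a_t-\zeta_t|+K_G+|G(\zeta_t)|+|\zeta_t|+Lv(m_t)^{1/2},
\]
and \eqref{mom} follows. Finally, the sublevel sets of $\mu_2$ are compact in $\cP_1$ and the semigroup is Feller by \eqref{lip}, so the Krylov-Bogoliubov argument applies.
\end{proof}

\subsection{Second preliminary estimate: reaching a common state}
A rapidly oscillating mean replaces $G$ by an average of its translates, and such an average is almost decreasing.

\begin{lemma}\label{le:small}
Let $R,\eps>0$. For every large enough $t$, there is a centred $m^\dagger\in\cP_2$ such that
\[
\inf\big\{\p_0\big(\dd_2(m_t,m^\dagger)\leq\eps\big):\ m\in\cE,\ |\mu_1(m)|\leq R\big\}>0 .
\]
\end{lemma}

\begin{proof}
For $|e|=1$, Assumption~\ref{A1} gives $\int_0^{K_G/\lambda}e\cdot DG(x+se)e\,\dd s\leq0$. Hence the average of $e\cdot DG\,e$ over any cube of side $n$ is at most $C/n$. Since $DG$ is Lipschitz, a Riemann sum provides $z_1,\dots,z_N$ such that $\bar G:=N^{-1}\sum_jG(\cdot+z_j)$ satisfies $\ell_{\bar G}\leq\alpha_F/2$. Centred solutions of
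\[
\dd\bar A_s=\Pi[\bar G(\bar A_s)+F(\bar A_s)]\dd s+\sigma\dd B_s
\]
then contract in $L^2(\p_1)$ at rate $\alpha_F/2$. Take $t$ with $\bar v^{1/2}e^{-\alpha_Ft/2}\leq\eps/2$, and let $m^\dagger$ be the law at time $t$ of the solution started at $0$.

Now let $\bar A_0=A_0$, and let $z(\cdot)$ be a $1$-periodic step function spending time $1/N$ at each $z_j$. The process $\bar A$ is $1/2$-H\"older in $L^2(\p_1)$, uniformly in $m\in\cE$. Freezing it on each period, we get
\[
\sup_{s\leq t}\Big\|\int_0^s\big(G(\bar A_r+z(nr))-\bar G(\bar A_r)\big)\dd r\Big\|_2\leq C_tn^{-1/2}.
\]
By \eqref{eqA} and Gr\"onwall's lemma, $\|A_t-\bar A_t\|_2\leq C_t(n^{-1/2}+\int_0^t|a_s-z(ns)|\dd s)$. For suitable $n$ and $\eps'$, it is thus enough that $a$ belong to the open set $O:=\{\int_0^t|a_s-z(ns)|\dd s+|a_t|<\eps'\}$.

For the diffusion $\dd Y=G(Y)\dd s+\sigma_0\dd B^0$, the probability of $O$ is positive and lower semicontinuous in $Y_0$, hence bounded below on $\{|Y_0|\leq R\}$. The drift of $a$ is within $L\bar v^{1/2}$ of $G(a)$. With $Y_0=a_0$, Girsanov's theorem and the Cauchy-Schwarz inequality give $\p_0(Y\in O)^2\leq e^{Ct}\p_0(a\in O)$.
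\end{proof}

\subsection{A criterion for ergodicity}
For $p\in\{1,2\}$, we say that $\mathbf C(p,\eps,T,R)$ holds if there are $r_0,C_1>0$ with the following property. Whenever $m,\tilde m\in\cE$, $|\mu_1(m)|\leq R$ and $r:=\dd_p(m,\tilde m)\leq r_0$, there are random paths $\omega,\tilde\omega$ on $[0,T]$ such that $\omega$ has law $\mathbf W$ and
\[
\dd_{\rm TV}(\mathrm{Law}(\tilde\omega),\mathbf W)\leq C_1r,\qquad
\E\big[\dd_p(S_T(m,\omega),S_T(\tilde m,\tilde\omega))^2\big]^{1/2}\leq\eps r .
\]

\begin{proposition}\label{prop:crit}
There are structural constants $\eps_0,T_0>0$ and a structural function $R(\cdot)$ such that \eqref{SPDE} is exponentially ergodic as soon as $\mathbf C(p,\eps_0,T,R(T))$ holds for some $p$ and some $T\geq T_0$.
\end{proposition}

We use the following form of the weak Harris theorem \cite[Theorem 4.8 and its proof]{HMS}, in which $W_{\mathsf D}$ is the optimal transport cost associated with $\mathsf D$. Let $P$ be a Markov kernel on a Polish space, and let $V\geq0$ be continuous with $PV\leq V/8+K_V$. Let $\mathsf D$ be continuous, symmetric, $[0,1]$-valued, and zero exactly on the diagonal. Assume that $W_{\mathsf D}(\delta_xP,\delta_yP)$ is at most $\mathsf D(x,y)/2$ when $\mathsf D(x,y)<1$, and is bounded away from $1$ for $x,y\in\{V\leq4K_V\}$. Then there are $C,c>0$ such that $W_{\mathsf D'}(\mu P^n,\nu P^n)\leq Ce^{-cn}W_{\mathsf D'}(\mu,\nu)$ for all $\mu,\nu$, where $\mathsf D'(x,y)^2:=\mathsf D(x,y)(1+V(x)+V(y))$.

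\begin{proof}[Proof of Proposition~\ref{prop:crit}]
\textit{Step 1.} Let $q:=2(L+1)/\lambda$ and $\varpi(m):=1+|\mu_1(m)|^q$. By \eqref{mom}, there is a structural $C_2$ such that
\[
\E_0[\varpi(m_T)^2]^{1/2}\leq C_2\big(1+e^{-(L+1)T}\varpi(m)\big),\qquad m\in\cE .
\]
Define $\eps_0=e^{-T_0}:=1/(8C_2)$ and $R(T)^q:=8C_2e^{LT}$. With $\eta:=\min(r_0,1/(4C_1))$, set
\[
\mathsf D(m,\tilde m):=1\wedge\big(\eta^{-1}\dd_p(m,\tilde m)\min(\varpi(m),\varpi(\tilde m))\big).
\]
Suppose that $\mathsf D(m,\tilde m)<1$ and $\varpi(m)\leq\varpi(\tilde m)$, so that $r<\eta$. If $|\mu_1(m)|>R(T)$, we use the same noise for both solutions. By \eqref{lip}, the expected value of $\mathsf D$ at time $T$ is at most
\[
\eta^{-1}rC_2\big(e^{LT}+e^{-T}\varpi(m)\big)\leq\mathsf D(m,\tilde m)/4 .
\]
Otherwise we use $\omega$ and a path of law $\mathbf W$ that equals $\tilde\omega$ with probability at least $1-C_1r$. The expected value is then at most $C_1r+2C_2\eta^{-1}\eps_0r\varpi(m)\leq\mathsf D(m,\tilde m)/2$. Since $\mathsf D\leq1$, this contraction also holds at all times $nT$.

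\textit{Step 2.} We apply the weak Harris theorem on $(\cE,\dd_p)$, with $V=|\mu_1|^2$ and $P=\mathscr P_{nT}$ for large $n$. The Lyapunov condition follows from \eqref{mom}. The last condition follows from Lemma~\ref{le:small}, with independent noises for the two solutions. On $\cE$ we have $\dd_1\leq C\mathsf D'$. Taking for $\bar P$ an invariant measure from Lemma~\ref{le:mom}, and using \eqref{lip} at intermediate times, we obtain \eqref{erg} for $m\in\cE$. We may assume $c\leq\lambda/2$. Uniqueness follows, since all invariant measures are carried by $\cE$.

For general $m\in\cP_2$, let $t_0:=\lambda^{-1}\log(1+\mu_2(m))$. If $t\leq t_0$, then \eqref{erg} follows from \eqref{mom}. If $t\geq t_0$, we use that $m_{t_0}\in\cE$ and $\E_0[\mu_2(m_{t_0})^{1/2}]\leq C$. The Markov property gives the bound $Ce^{-c(t-t_0)}\leq C(1+\mu_2(m))^{1/2}e^{-ct}$.
\end{proof}

\subsection{Proof of part (i)}
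Take $\|X_0-\tilde X_0\|_2=\dd_2(m,\tilde m)=r$, and let $X$ be driven by $\omega=\sigma_0B^0$. We prescribe the second mean by $\tilde a_t:=a_t+(1-t)^+(\tilde a_0-a_0)$. We then define $\tilde A$ by \eqref{eqA} and $\tilde\omega$ by \eqref{eqa}. Since $A-\tilde A$ is centred,
\[
\frac{\dd}{\dd t}\|A_t-\tilde A_t\|_2\leq-(\alpha_F-\ell_G)\|A_t-\tilde A_t\|_2+L_G|a_t-\tilde a_t| .
\]
Thus $\|X_t-\tilde X_t\|_2\leq Ce^{-(\alpha_F-\ell_G)t}r$ for every $\omega$. By \eqref{eqa}, $\tilde\omega-\omega$ has an adapted derivative bounded by $Cr$. Girsanov's theorem and Pinsker's inequality give $\dd_{\rm TV}(\mathrm{Law}(\tilde\omega),\mathbf W)\leq C\sqrt T\,r$. Hence $\mathbf C(2,\eps_0,T,R)$ holds for all large $T$ and all $R$. \qed

\subsection{Proof of part (ii)}
For $s>0$, let $k:=2K_G/s^2$, $r_*:=2K_G/\lambda$ and $f(r):=1-e^{-kr}+ke^{-kr_*}r$. This function is concave and comparable to $r$. Treating $r\leq r_*$ and $r\geq r_*$ separately, we find $c>0$ such that, as in \cite{Ebe},
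\begin{equation}\label{eberle}
2s^2f''+\Gamma f'\leq-cf .
\end{equation}

\textit{Step 1: shifted initial conditions.} Let $\dd D_t=\Gamma(D_t)\dd t-2\sigma_0\dd B^0_t$, with $D_0=r>0$, stopped when it hits $0$. By \eqref{eberle} with $s=\sigma_0$, $\E_0D_t\leq Ce^{-ct}r$. Let $\tilde B^0$ be the Brownian motion with increments $-\dd B^0$ before the hitting time and $\dd B^0$ after it. Let $\tilde X$ solve \eqref{SDE} with common noise $\tilde B^0$ and initial condition $X_0+r$. Then $Z:=\tilde X-X-D$ starts at $0$ and has no martingale part. Since $G(X)+\Gamma(D)\geq G(X+D)$,
\[
\dot Z\leq G(X+D+Z)-G(X+D)+F(A+Z-\E_1Z)-F(A).
\]
On $\{Z>0\}$ the right-hand side is at most $L_GZ+C_F\E_1Z^+$, because $F$ is decreasing. Gr\"onwall's lemma gives $\E_1Z_t^+=0$. Therefore
\begin{equation}\label{shift}
\E[\tilde X_t|\mathcal F^1_0]-\E[X_t|\mathcal F^1_0]\leq Ce^{-ct}r .
\end{equation}
The left-hand side is unchanged if $\tilde X$ is driven by $B^0$ instead of $\tilde B^0$.

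\textit{Step 2: general perturbations.} The derivative of $X_t$ in the direction $\zeta\in L^1(\mathcal F^1_0)$ is $U_{0,t}\zeta$, where $U_{s,t}$ is the propagator on $L^1(\p_1)$ of
\[
\dot\Xi=\big(G'(X)+F'(A)\big)\Xi+|F'(A)|\,\E_1\Xi .
\]
This propagator preserves positivity, and $J_t:=\exp\int_0^t(G'(X_s)+F'(A_s))\dd s\leq U_{0,t}1$. Letting $r\to0$ in \eqref{shift} gives $\E[U_{0,t}1|\mathcal F^1_0]\leq Ce^{-ct}$. The same bound from time $s$ gives $\E_0[\E_1U_{s,t}1|\mathcal F^0_s]\leq Ce^{-c(t-s)}$. By Duhamel's formula and positivity,
\[
|U_{0,t}\zeta|=\Big|J_t\zeta+\int_0^tU_{s,t}\big[|F'(A_s)|\big]\,\E_1[J_s\zeta]\dd s\Big|\leq J_t|\zeta|+C_F\int_0^t(U_{s,t}1)\,\E_1[J_s|\zeta|]\dd s .
\]
Hence $\E|U_{0,t}\zeta|\leq C(1+C_Ft)e^{-ct}\|\zeta\|_1$. Integration along the segment joining two optimally coupled initial conditions proves \eqref{sync}. Together with Lemma~\ref{le:mom}, this gives exponential ergodicity. \qed

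\section{Proof of Theorem~\ref{th:main}, part (iii)}\label{sec:gen}

A force $G_*$ satisfying Assumption~\ref{A1} is called \emph{non-degenerate} if its derivatives of all positive orders are bounded, and every finite $\R^d$-valued measure $J$ with $\int\partial^{\mathbf k}G_*\cdot\dd J=0$ for all $|\mathbf k|\geq1$ is divergence free. We show in the Appendix that these forces are dense and include \eqref{wells}. We fix one of them and prove exponential ergodicity on a neighbourhood of it. The forces in this neighbourhood need not be smooth.

Let $\cT$ be the set of $\varphi\in C^1(\R^d)$ such that $\varphi(0)=0$ and $\nabla\varphi$ is bounded by $1$ and $1$-Lipschitz. It is convex and compact in $C^1_{\rm loc}$. We let $\|\nu\|_\cT:=\sup_{\varphi\in\cT}\int\varphi\,\dd\nu$.

\subsection{The equation with frozen mean}
Given continuous paths $a$ and $\omega$, let $P_{s,t}$ be the transition operators of
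\begin{equation}\label{frozen}
\dd Y_t=b_t(Y_t)\dd t+\sigma\dd B_t+\dd\omega_t,\qquad b_t:=G+F(\cdot-a_t).
\end{equation}

\begin{lemma}\label{le:frozen}
There are structural constants $C_0,c_0>0$ such that
\[
\dd_1(mP_{0,t},\tilde mP_{0,t})\leq C_0e^{-c_0t}\dd_1(m,\tilde m),\qquad
\dd_1(S_1(m,\omega),S_1(\tilde m,\omega))\leq C_0\|m-\tilde m\|_\cT .
\]
\end{lemma}

\begin{proof}
Under the reflection coupling of $B$, the distance between two solutions of \eqref{frozen} has drift at most $\Gamma$ and diffusion coefficient $2\sigma$ until it vanishes. So \eqref{eberle}, with $s=\sigma$, gives the first bound.

For $s<t\leq1$, the Bismut-Elworthy-Li formula \cite{EL} gives $\sup|\nabla P_{s,t}\varphi|\leq C(t-s)^{-1/2}\sup|\varphi|$. Differentiating the flow, we also have
\[
\nabla P_{0,t}\varphi=P_{0,t}\nabla\varphi+\int_0^tP_{0,s}\big(Db_s^\top\nabla P_{s,t}\varphi\big)\dd s .
\]
Hence $\nabla P_{0,t}\varphi$ is bounded and Lipschitz, with structural constants, in two cases: $t=1$ and $|\nabla\varphi|\leq1$; or $t\leq1$ and $\varphi$ is a coordinate function. Let $X,\tilde X$ solve \eqref{path}, and let $Y$ solve \eqref{frozen} with $a=\E_1X$ and $Y_0=\tilde X_0$. Then $\dd_1(\mathrm{Law}(Y_1),\mathrm{Law}(X_1))$ and $\sup_{t\leq1}|\E_1Y_t-a_t|$ are at most $C\|m-\tilde m\|_\cT$. By Gr\"onwall's lemma, so is $\|\tilde X_1-Y_1\|_1$.
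\end{proof}

\subsection{Control through the common noise}
Fix $T$. A path $\omega$ is \emph{rough} if, for every rational $s\in[0,T)$, every point of $\R^d$ is a limit point of $(\omega_t-\omega_s)/\sqrt{t-s}$ as $t\downarrow s$. By Blumenthal's law, $\mathbf W$-almost every path is rough.

\begin{lemma}\label{le:control}
Let $m_*\in\cP_1$, let $\omega_*$ be rough, and let $\eps>0$. There are $\rho>0$ and a finite set $\mathcal H$ of $C^1$ paths starting at $0$ with the following property. If $\|G-G_*\|_{C^1}$, $\dd_1(m,m_*)$ and $\dd_1(\tilde m,m_*)$ are at most $\rho$, and $r:=\dd_1(m,\tilde m)$, then some $h\in\mathcal H$ satisfies
\[
\|S_T(\tilde m,\omega+rh)-S_T(m,\omega)\|_\cT\leq(C_0e^{-c_0T}+\eps)r\quad\text{whenever }\sup|\omega-\omega_*|\leq\rho .
\]
\end{lemma}

\begin{proof}
Let $X^*$ solve \eqref{path} with data $(G_*,m_*,\omega_*)$. Put $\mathsf G_t:=DG_*(X^*_t)$ and $\mathsf F_t:=DF(\Pi X^*_t)$. For deterministic paths $f$ and $h$, let $\Xi(f,h)$ solve
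\begin{equation}\label{lin}
\dot\Xi=\mathsf G\,\Xi+\mathsf F(\Pi\Xi-f)+\dot h,\qquad\Xi_0=0,
\end{equation}
and set $\Psi(\varphi,f,h):=\E_1[\nabla\varphi(X^*_T)\cdot\Xi_T(f,h)]$.

\textit{Step 1.} We show that $\nabla\varphi(X^*_T)=0$ a.s.\ if $\varphi\in\cT$ and $\Psi(\varphi,0,h)=0$ for all $h$. Let
\[
-\dot\Theta=\mathsf G^\top\Theta+\Pi[\mathsf F^\top\Theta],\qquad\Theta_T=\nabla\varphi(X_T^*).
\]
The map $t\mapsto\Theta_t$ is bounded and Lipschitz in $L^\infty(\p_1)$, and $\Psi(\varphi,0,h)=\int_0^T\E_1\Theta_t\cdot\dot h_t\,\dd t$. So $\E_1\Theta\equiv0$. By differentiation, the identity
\begin{equation}\label{orth}
\E_1[q(X^*_t)\cdot\Theta_t]=0,\qquad t\in[0,T],
\end{equation}
holds for $q=\partial_iG_*$. Suppose it holds for a derivative $q$ of $G_*$. Let $s$ be rational and $\Delta:=\omega_*(t)-\omega_*(s)$. Since $\|X^*_t-X^*_s-\Delta\|_1\leq C\sqrt{t-s}$, Taylor's formula yields
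\[
\Big|\sum_i\Delta_i\,\E_1[\partial_iq(X^*_s)\cdot\Theta_s]\Big|\leq C\big(\sqrt{t-s}+|\Delta|^2\big).
\]
Divide by $\sqrt{t-s}$ and use roughness: the linear form on the left is bounded on $\R^d$, hence zero. By continuity in $s$, \eqref{orth} holds for each $\partial_iq$, and so for all derivatives of $G_*$. The measure $J:=\nabla\varphi\;\mathrm{Law}(X^*_T)$ is therefore divergence free. Testing against smooth truncations of $\varphi$ gives $\E_1|\nabla\varphi(X^*_T)|^2=0$.

\textit{Step 2.} The function $\Psi$ is continuous, linear in $\varphi$ and affine in $h$, and $\cT$ is convex and compact. By the minimax theorem and Step 1,
\[
\inf_h\sup_{\varphi\in\cT}\Psi(\varphi,f,h)=\sup_{\varphi\in\cT}\inf_h\Psi(\varphi,f,h)=0 .
\]
Let $\mathcal C$ be the compact set of paths with $|f|\leq e^{LT}$ and $|\dot f|\leq Le^{LT}$. Since $\Psi$ is Lipschitz in $f$, uniformly in $(\varphi,h)$, there is a finite set $\mathcal H$ such that each $f\in\mathcal C$ admits $h\in\mathcal H$ with $\sup_\varphi\Psi(\varphi,f,h)\leq\eps/2$. Constants below may depend on $\mathcal H$, but not on $\rho\leq1$.

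\textit{Step 3.} Choose initial conditions with $\|X_0-\tilde X_0\|_1=r>0$ and $\|X_0-X^*_0\|_1\leq\rho$. Let $X$ solve \eqref{path}, and let $Y$ solve \eqref{frozen} with $a=\E_1X$ and $Y_0=\tilde X_0$. Then $f^\omega:=r^{-1}\E_1[Y-X]$ belongs to $\mathcal C$.

The difference $Y-X$ solves a linear equation whose coefficient is the average of $Db_t$ on $[X_t,Y_t]$. Replacing $\omega$ by $\omega_*$ moves $X$, $Y$ and $a$ by at most $C\rho$ in $L^\infty(\p_1)$. The same is true of this coefficient, since $|DG(x)-DG(x')|\leq2\rho+C|x-x'|$. Thus $\sup|f^\omega-f^{\omega_*}|\leq C\rho$.

Take the path $h\in\mathcal H$ associated with $f^{\omega_*}$, and let $\tilde X$ be driven by $\omega+rh$. Then $\Xi':=(\tilde X-Y)/r$ is bounded and solves \eqref{lin} with $f=f^\omega$, except that $\mathsf G$ and $\mathsf F$ are replaced by the averages of $DG$ on $[Y,\tilde X]$ and of $DF$ on $[Y-a,\Pi\tilde X]$. These averages are within $C\rho$ of $\mathsf G$ and $\mathsf F$ in $L^1(\p_1)$. Hence $\|\Xi'_T-\Xi_T(f^{\omega_*},h)\|_1\leq C\rho$, and, for $\varphi\in\cT$,
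\[
r^{-1}\E_1[\varphi(\tilde X_T)-\varphi(Y_T)]\leq\Psi(\varphi,f^{\omega_*},h)+C\rho\leq\eps
\]
if $\rho$ is small. The term $\E_1[\varphi(Y_T)-\varphi(X_T)]$ is bounded by Lemma~\ref{le:frozen}.
\end{proof}

\subsection{Completion of the proof}
We use structural constants that are valid for $\|G-G_*\|_{C^1}\leq1$. Choose $T\geq T_0$, and then $\eps>0$, so that
\[
C_0(C_0e^{-c_0T}+\eps)+\eps e^{L(T+1)}\leq\eps_0 .
\]
The set $\mathcal K:=\{m\in\cE:|\mu_1(m)|\leq R(T+1)\}$ is compact in $\cP_1$. Let $\mathcal Z$ be a compact set of rough paths on $[0,T]$ with $\mathbf W(\mathcal Z)\geq1-\eps^2$.

Fix $m_*\in\mathcal K$, and cover $\mathcal Z$ by finitely many of the open balls of paths given by Lemma~\ref{le:control}. Take Lipschitz functions $\chi_j\geq0$, vanishing outside these balls, whose sum is at most $1$ and equals $1$ on $\mathcal Z$. For $(G,m,\tilde m)$ close to $(G_*,m_*,m_*)$, the lemma provides paths $h_j$, which we extend as constants to $[T,T+1]$. Given $\omega$ of law $\mathbf W$, let $\tilde\omega:=\omega+rh_j$ with probability $\chi_j(\omega)$, and $\tilde\omega:=\omega$ otherwise.

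For a measurable $\Phi$ with $|\Phi|\leq1$, the Cameron-Martin formula gives
\[
\big|\E\big[\chi_j(\omega)\big(\Phi(\omega+rh_j)-\Phi(\omega)\big)\big]\big|\leq r\big(\mathrm{Lip}(\chi_j)\sup|h_j|+\sigma_0^{-1}\|\dot h_j\|_{L^2}\big).
\]
The $h_j$ range over finite sets, so $\dd_{\rm TV}(\mathrm{Law}(\tilde\omega),\mathbf W)\leq C_1r$. By Lemmas~\ref{le:frozen} and~\ref{le:control} and by \eqref{lip}, the $\dd_1$-distance between the two solutions at time $T+1$ has $L^2$ norm at most $\eps_0r$. A finite cover of $\mathcal K$ now shows that $\mathbf C(1,\eps_0,T+1,R(T+1))$ holds for all $G$ near $G_*$. We conclude by Proposition~\ref{prop:crit}. \qed

\section{Proof of Theorem~\ref{th:counter}}\label{sec:counter}

\subsection{Ansatz}
If $G$ is linear in some coordinates, the common noise only translates the population in those directions. A reflection symmetry of the centred law can then survive the noise, and we make this symmetry unstable. We use four coordinates. The first one is slow and carries a skewness $c_t$. Through the centring, the second one is displaced proportionally to $c_t$. The third one reads this displacement. The force $G$ amplifies the reading into the fourth one, which acts on the first so as to increase $c_t$.

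Dilating space changes neither $\alpha_F$ nor $L_G$, so we may assume $\sigma=\sqrt2$. We treat $d=4$; for $d>4$, add uncoupled coordinates with $F_i(x)=G_i(x)=-x_i/4$.

Fix two smooth, odd, compactly supported functions $g$ and $\psi_1$. We require that $0\leq g\leq1$ on $[0,\infty)$, $g=1$ on $[3,4]$, $g=0$ outside $\{2\leq|y|\leq5\}$, and $\psi_1(y)=y^3$ on $[-1,1]$. The construction has parameters $K\geq1$, $\delta$, $\kappa$ and $R$, chosen in this order. We set
\begin{gather*}
M:=K\delta^{-5},\qquad\beta:=M^2\kappa,\qquad\Lambda:=\mathrm{diag}(1,\sqrt\beta,\sqrt\beta,\sqrt\kappa),\\
\psi(y):=\delta^{-3}\psi_1(\delta y),\qquad H(y,z):=\tanh(y)\tanh(\delta^3\psi(y)-z),\qquad\gamma(w):=R\tanh(w/R),\\
N(y,z,w,u):=\big(\delta g(y)\tanh u,\ \delta^3\psi(y),\ \delta H(y,z),\ 0\big),
\end{gather*}
and we define
\begin{equation}\label{forces}
F(x):=\frac x4+\Lambda\big(N(\Lambda x)-\Lambda x\big),\qquad
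G(x):=-\frac x4+\big(0,0,0,\sqrt\beta\,\gamma(\sqrt\beta x_3)\big).
\end{equation}

\emph{In this section, $C$ denotes absolute constants, and $C_T$ constants that depend only on a time $T\geq2$. All estimates hold for $\delta$ small given $(K,T)$, for $\kappa$ large given $(K,T,\delta)$, and for all $R\geq M$.}

Since $\mathrm{Lip}(N)\leq C\delta\leq1/2$, we have
\[
(x-x')\cdot(F(x)-F(x'))\leq\tfrac14|x-x'|^2-\tfrac12|\Lambda(x-x')|^2\leq-\tfrac14|x-x'|^2 .
\]
So Assumption~\ref{A2} holds with $\alpha_F=1/4$. Since $\gamma$ is bounded, Assumption~\ref{A1} holds with $L_G=\beta+1/4$. Both forces commute with the orthogonal map $\mathsf S(x):=(-x_1,-x_2,x_3,x_4)$. A function $f$ on $\R^4$ is called \emph{odd} if $f\circ\mathsf S=-f$.

We start from $X_0=(y_0,0,0,0)$, where $y_0$ equals $1$ with probability $1/3$ and $-1/2$ otherwise. Write $(y,z,w,u):=\Lambda A$, let $b_t$ be $\sqrt\beta$ times the third coordinate of $a_t$, and set
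\[
c_t:=\E_1\psi(y_t),\quad\theta_t:=\delta\,\E_1[g(y_t)\tanh u_t],\quad p_t:=\E_1H(y_t,z_t),\quad q_t:=\E_1\gamma(w_t+b_t).
\]
Then $c_0=1/4$, and \eqref{eqA} becomes
\begin{equation}\label{sys}
\begin{aligned}
\dd y&=\big(-y+\delta g(y)\tanh u-\theta_t\big)\dd t+\sqrt2\,\dd B^1,\\
\dd z&=\beta\big(-z+\delta^3\psi(y)-\delta^3c_t\big)\dd t+\sqrt{2\beta}\,\dd B^2,\\
\dd w&=\beta\big(-w+\delta H(y,z)-\delta p_t\big)\dd t+\sqrt{2\beta}\,\dd B^3,\\
\dd u&=\kappa\big(-u+M\gamma(w+b_t)-Mq_t\big)\dd t+\sqrt{2\kappa}\,\dd B^4 .
\end{aligned}
\end{equation}

The key estimate holds path by path.

\begin{proposition}\label{prop:key}
There is an absolute constant $\rho\in(0,1]$ such that, for every path of the common noise, $c_t>0$ for all $t$ and
\[
\frac{\dd}{\dd t}\log c_t\geq-4+\rho K\,\mathbf 1\Big\{t\geq1,\ c_t\leq1/M,\ \sup_{[t-1,t]}|b|\leq R\Big\}.
\]
\end{proposition}

\subsection{Completion of the proof of Theorem~\ref{th:counter}}
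Take $K:=16/\rho$. Then $\delta$, $\kappa$ and $\beta$ can be fixed as absolute constants, and we let $\eps_*:=1/(4\beta+1)$. By \eqref{eqa}, $b_0=0$ and
\[
\dd b_t=(-b_t/4+\beta\delta p_t)\dd t+\sigma_0\sqrt\beta\,\dd B^{0,3}_t,\qquad|p_t|\leq1 .
\]
So $b$ stays within $4\beta\delta$ of an Ornstein-Uhlenbeck process that does not depend on $R$. We choose $R$ such that $\p_0(\sup_{[t-1,t]}|b|>R)\leq1/4$ for all $t\geq1$.

Since $c_t\leq\sup|\psi|$, the average over $[0,t]$ of the indicator in Proposition~\ref{prop:key} is at most $1/4+O(1/t)$, uniformly in the common noise. Therefore
\[
\liminf_{t\to\infty}\frac1t\int_0^t\p_0(c_s>1/M)\,\dd s\geq\frac12 .
\]
Now $0<c_t=\mathfrak c(m_t)$, where $\mathfrak c(m):=\int\psi(x_1-\mu_1(m)_1)\,m(\dd x)$ is bounded and continuous on $\cP_1$. Lemma~\ref{le:mom} thus provides an invariant measure $P_+\in\cP_2(\cP_2)$ with $\int\mathfrak c\,\dd P_+\geq1/(2M)$. Its image $P_-$ under $m\mapsto\mathsf S_\sharp m$ is also invariant, and $\int\mathfrak c\,\dd P_-\leq-1/(2M)$. Hence $P_+\neq P_-$. \qed

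\subsection{Proof of Proposition~\ref{prop:key}}
The common noise is fixed, so $b,c,\theta,p,q$ are deterministic continuous functions.

\medskip\noindent\textit{Proof Outline.}
\begin{itemize}
\item \textit{Step 1.} We isolate the feedback of $c$ on $y$ and show that it essentially has a sign.
\item \textit{Step 2.} Without this feedback, odd observables other than $y$ and $\psi(y)$ decay roughly at rate $4$ or faster.
\item \textit{Step 3.} The skewness decays at rate at most $7/2$, and so dominates all odd observables for all times.
\item \textit{Step 4.} When $c_t$ is small and $|b|\leq R$, the feedback is of order $Kc_t$.
\end{itemize}

\begin{proof}
\textit{Step 1.} The process $y$ stays within $2\delta$ of the standard Ornstein-Uhlenbeck process started at $y_0$. Hence its moments are bounded, $\E_1y_t^2\leq(1+2\delta)^2$, and
\begin{equation}\label{ybounds}
\E_1|y_t-y_s|\leq C|t-s|^{1/2},\qquad\p_1(y_t\in[3,4])\geq1/C\quad\text{for }t\geq1 .
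\end{equation}
Since $\psi(y)=y^3$ for $|y|\leq1/\delta$ and $|\psi^{(j)}(y)|\leq C|y|^{3-j}$ for $j\leq2$,
\begin{equation}\label{psi}
|\psi-y^3|+|\psi'-3y^2|+|\psi''-y\psi'+3\psi-6y|\leq C\delta y^4 .
\end{equation}
In particular $-1\leq\E_1\psi'(y_t)\leq4$, and so
\begin{equation}\label{sign}
8\leq\Pi\psi'(y_t)\leq76\qquad\text{on }\{g(y_t)\neq0\}.
\end{equation}

Let $e_\beta(t):=\beta e^{-\beta t}$, define $e_\kappa$ likewise, and let $*$ denote convolution on $[0,t]$. Let $\xi^2,\xi^3,\xi^4$ be the Ornstein-Uhlenbeck processes, started at $0$, obtained by keeping only the linear drift and the noise in the last three lines of \eqref{sys}. We remove $c$ from these lines, leaving $y,p,q,b$ unchanged:
\[
\hat z:=\xi^2+\delta^3e_\beta*\psi(y),\qquad
\hat w:=\xi^3+\delta e_\beta*(H(y,\hat z)-p),\qquad
\hat u:=\xi^4+Me_\kappa*(\gamma(\hat w+b)-q).
\]
The moments of $z,w,\hat z,\hat w$ are bounded by absolute constants. So are those of $\hat u/M$, because $|\gamma(\hat w+b)-q|\leq|\hat w|+\E_1|w|$.

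The feedback is $D_t:=\delta g(y_t)(\tanh u_t-\tanh\hat u_t)$. We have $\hat z-z=\delta^3e_\beta*c$ and $M\delta^5=K$. Three applications of the mean value theorem give
\begin{equation}\label{D}
D_t=K\int_0^t\!\!\int_0^se_\kappa(t-s)e_\beta(s-r)\,g(y_t)\tanh(y_r)\,\tau_{r,s,t}\,(e_\beta*c)_r\,\dd r\,\dd s .
\end{equation}
Here $\tau_{r,s,t}\in(0,1]$ is the product of three difference quotients: that of $\tanh$ between $\delta^3\psi(y_r)-z_r$ and $\delta^3\psi(y_r)-\hat z_r$, that of $\gamma$ between $w_s+b_s$ and $\hat w_s+b_s$, and that of $\tanh$ between $u_t$ and $\hat u_t$. We write $D=D^{\oplus}-D^{\ominus}$, where $g(y_t)\tanh y_r$ is replaced in \eqref{D} by its positive and negative parts.

Consider the property
\begin{equation}\tag{$\mathrm H_t$}
s\mapsto e^{7s/2}c_s\ \text{ is non-decreasing on }[0,t].
\end{equation}
The product $g(y_t)\tanh y_r$ is negative only if $|y_t-y_r|\geq2$. By \eqref{ybounds}, $(\mathrm H_t)$ therefore implies
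\begin{equation}\label{Dbounds}
|\hat z_t-z_t|\leq c_t,\qquad|u_t-\hat u_t|\leq Mc_t,\qquad|D_t|\leq2Kc_t,\qquad\E_1D^\ominus_t\leq CK\kappa^{-1/2}c_t .
\end{equation}

\textit{Step 2.} Let $Q_{s,t}$ be the transition operators of \eqref{sys} with $c$ and $\theta$ replaced by $0$, and with $p,q,b$ unchanged. Let $Q^0_{s,t}$ be obtained by also deleting the term $\delta g(y)\tanh u$. Both families preserve odd functions. Put
\[
\cV(y,z,w,u):=1+y^4+|z|+|w|+|u|/M .
\]
We claim that, for every $s\geq0$ and every odd measurable $f$ with $|f|\leq\cV$, there are $k_1,k_3\in\R$ with $|k_3|\leq C$ and
\begin{equation}\label{spectral}
|Q_{s,s+T}f-k_1y-k_3\psi(y)|\leq(Ce^{-4T}+C_T\delta)\,\cV .
\end{equation}

The variation of constants formula gives
\begin{equation}\label{lyap}
Q^0_{s,t}\cV^2\leq C\cV^2,\qquad Q^0_{s,s+T}\cV\leq C+Ce^{-4T}\cV .
\end{equation}
By Girsanov's theorem and the Cauchy-Schwarz inequality, $|Q_{s,s+T}f-Q^0_{s,s+T}f|\leq C_T\delta\cV$.

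Under $Q^0$, the coordinate $y$ is an autonomous Ornstein-Uhlenbeck process. Let $f_1(y):=Q^0_{s+T-1,s+T}f(y,0,0,0)$, and let $f_2$ be its convolution with the centred Gaussian law of variance $1-e^{2-2T}$. The function $f_2$ is odd, and it and its first four derivatives are bounded by $C(1+y^4)$. It thus differs from its Taylor polynomial of order three at $0$ by at most $Cy^4$. In view of \eqref{psi}, the claim \eqref{spectral} follows once we prove
\begin{equation}\label{forget}
|Q^0_{s,s+T}f-f_2(e^{1-T}y)|\leq Ce^{-4T}\cV .
\end{equation}

On $\{\cV\geq e^{4T}\}$, each of the two terms is bounded by $C+Ce^{-4T}\cV\leq2Ce^{-4T}\cV$. Consider now a starting point with $\cV\leq e^{4T}$. The quantity $f_2(e^{1-T}y)$ is the expectation of $f$ for the process whose last three coordinates are reset to $0$ at time $s+T-1$. Call $\Delta$ the size of this jump, so that $\E_1\Delta\leq CMe^{4T}$. Drive the original and the reset processes by the same noise. They share $y$, and their other equations are triangular, so half a unit of time later their distance is at most $CMe^{-\kappa/4}\Delta$. During the remaining half unit, this difference can be brought linearly to zero by adding to the last three equations a drift bounded by $C\beta Me^{-\kappa/4}\Delta$. By Girsanov's theorem, the total variation distance between the two laws at time $s+T$ is at most $C\beta M^2e^{4T-\kappa/4}$. This tends to $0$ as $\kappa\to\infty$. The second moment of $f$ is at most $Ce^{8T}$ under both laws, so \eqref{forget} holds for large $\kappa$.

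\textit{Step 3.} Let $Y:=(y,\hat z,\hat w,\hat u)$ and
\[
\cN_t:=\sup\{\E_1f(Y_t):\ f\text{ odd},\ |f|\leq\cV\}\leq C .
\]
Assume $(\mathrm H_t)$. The process $Y$ follows the dynamics of $Q$, with the additional drift $D-\theta$ in the first coordinate. This drift is at most $3\delta$ in absolute value. Since $\theta=\E_1D+\delta\E_1[g(y)\tanh\hat u]$, it is also at most $4Kc+\delta\cN$. We remove it by Girsanov's theorem and apply \eqref{spectral}. The remainder in \eqref{spectral} is odd and $\E_1y_s=0$, so for $s+T\leq t$ we get
\[
\cN_{s+T}\leq Cc_s+(Ce^{-4T}+C_T\delta)\cN_s+C_T\sup_{[s,s+T]}(Kc+\delta\cN).
\]
Let $\mathcal M:=\sup_{s\leq t}\cN_s/c_s$, which is finite. By $(\mathrm H_t)$, we have $c\leq e^{7T/2}c_{s+T}$ on $[s,s+T]$, and $\cN\leq C_Tc$ on $[0,T\wedge t]$. Hence
\[
\mathcal M\leq C_TK+(Ce^{-T/2}+C_T\delta)\mathcal M .
\]
We now fix $T$ as an absolute constant with $Ce^{-T/2}\leq1/4$. For small $\delta$, we obtain
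\begin{equation}\label{cone}
\cN_t\leq CKc_t .
\end{equation}

By It\^o's formula, $c$ is continuously differentiable and
\[
\dot c_t=\E_1[\psi''(y_t)-y_t\psi'(y_t)]+\delta\,\E_1\big[\Pi\psi'(y_t)\,g(y_t)\tanh\hat u_t\big]+\E_1\big[\Pi\psi'(y_t)\,D_t\big].
\]
The first two terms are expectations of odd functions of $Y_t$. By \eqref{psi} and \eqref{sign}, their sum is within $C\delta\cN_t$ of $-3c_t$. Using \eqref{sign}, \eqref{Dbounds} and \eqref{cone}, and taking $CK(\delta+\kappa^{-1/2})\leq1/4$, we conclude that
\begin{equation}\label{ode}
-\tfrac{13}4c_t+8\,\E_1D^\oplus_t\leq\dot c_t\leq CKc_t .
\end{equation}
In particular, $(\mathrm H_t)$ implies that $s\mapsto e^{7s/2}c_s$ has a positive derivative at $t$. The set of times at which $(\mathrm H_t)$ holds contains $0$, is closed, and is therefore also open in $[0,\infty)$. So $(\mathrm H_t)$, \eqref{Dbounds} and \eqref{ode} hold for all $t\geq0$.

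\textit{Step 4.} Assume $c_t\leq1/M$. We first show that the amplifier is not saturated, in the sense that
\begin{equation}\label{ubound}
\E_1|u_t|+\E_1|\hat u_t|\leq C .
\end{equation}
By \eqref{Dbounds}, it suffices to treat $u_t$. Since $|\gamma''|\leq1/R$ and $\E_1w=0$, we have $\|\Pi\gamma(w+b)-\gamma'(b)w\|_1\leq C/M$. Moreover, $w=\xi^3+\delta e_\beta*\Pi H(y,z)$. Up to a term bounded by $C$ in $L^1(\p_1)$, $u_t$ is thus equal to
\[
M\int_0^tk(s)\xi^3_s\,\dd s+M\delta\,\Pi\int_0^t\tilde k(r)H(y_r,z_r)\,\dd r,
\]
where $k(s):=e_\kappa(t-s)\gamma'(b_s)$ and $\tilde k(r):=\int_r^tk(s)e_\beta(s-r)\dd s$. Both kernels are deterministic and lie between $0$ and $2e_\kappa(t-\cdot)$. By the formula for $\hat z$, \eqref{ybounds} and \eqref{Dbounds},
\[
\big\|H(y_r,z_r)+\tanh(y_t)\tanh\xi^2_r\big\|_1\leq C\big(\sqrt{t-r}+\beta^{-1/2}+e^{-\beta r}+c_r\big).
\]
The integral of the right-hand side against $M\tilde k$ is at most $CM(\kappa^{-1/2}+\kappa/\beta+c_t)\leq C$.

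It remains to bound $\int k\,\xi^3$ and $\int\tilde k\tanh\xi^2$. The processes $\xi^3$ and $\tanh\xi^2$ are centred, and their covariances are bounded by $e^{-\beta|s-s'|}$. For the second one, this holds because $\E_1[\tanh\xi^2_{s'}|\xi^2_s]$ is an odd, $e^{-\beta(s'-s)}$-Lipschitz function of $\xi^2_s$ when $s\leq s'$. Both integrals thus have variance at most $8\kappa/\beta=8/M^2$. This proves \eqref{ubound}.

Assume in addition that $t\geq1$ and $|b|\leq R$ on $[t-1,t]$. Fix $s\in[t-1/\kappa,t]$ and $r\in[s-1/\beta,s]$. By \eqref{ybounds}, \eqref{ubound} and Markov's inequality, the following event has probability at least $1/C$:
\[
y_t\in[3,4],\qquad y_r\geq1,\qquad|z_r|+|\hat z_r|+|w_s|+|\hat w_s|+|u_t|+|\hat u_t|\leq C .
\]
On this event, $g(y_t)\tanh(y_r)\tau_{r,s,t}\geq1/C$. The upper bound in \eqref{ode} gives $c\geq c_t/2$ on $[t-3/\kappa,t]$, so $(e_\beta*c)_r\geq c_t/4$. The kernel in \eqref{D} gives mass at least $1/4$ to these pairs $(s,r)$. Hence $8\,\E_1D_t^\oplus\geq\rho Kc_t$ for an absolute constant $\rho\in(0,1]$. Inserting this into \eqref{ode} completes the proof.
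\end{proof}

\appendix
\section{Non-degenerate forces}
In both cases below, $DG_*$ extends to a bounded holomorphic function on $\{|\mathrm{Im}\,x|<1\}$. By analyticity, a finite measure $J$ annihilating all derivatives of $G_*$ then satisfies
\begin{equation}\label{transl}
\int\partial_iG_*(x+z)\cdot J(\dd x)=0,\qquad z\in\R^d,\quad1\leq i\leq d .
\end{equation}

\subsection{Density}
Let $G$ satisfy Assumption~\ref{A1}, and let $G_0$ be its convolution with a narrow Gaussian kernel. Since $G$ and $DG$ are Lipschitz, $\|G_0-G\|_{C^1}$ is small. By the Arzel\`a-Ascoli theorem, there are points $z_n$ with $|z_{n+1}|\geq2|z_n|+1$ such that $DG_0(\cdot+z_n)$ converges locally uniformly. Let $\mathbf e_1,\dots,\mathbf e_d$ be the canonical basis, let $\mathbf e_0:=0$, and set
\[
G_*(x):=G_0(x)+\eps\sum_ne^{-|x-z_n|^2}\,\mathbf e_{n\bmod(d+1)} .
\]
This force satisfies Assumption~\ref{A1}, and $\|G_*-G_0\|_{C^1}\leq C\eps$. In \eqref{transl}, replace $z$ by $z+z_n$ and let $n\to\infty$ in the residue classes $k$ and $0$. Subtracting the two limits gives $\int\partial_ie^{-|x+z|^2}J_k(\dd x)=0$ for all $z$, $i$ and $k$. Taking Fourier transforms, we get $J=0$.

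\subsection{The potentials \eqref{wells}}
Write $V=|x|^2/2+U$. Differentiating \eqref{transl} in $z_j$ and taking Fourier transforms gives $\xi_i\xi_j\hat U(\xi)\,\xi\cdot\hat J(-\xi)=0$. The function $\hat U$ is analytic and not identically zero, so it is non-zero on a dense set. Since $\hat J$ is continuous, $\xi\cdot\hat J(\xi)=0$ for all $\xi$. Thus $J$ is divergence free.

\end{document}
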